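\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ang}[1]{\left\langle #1 \right\rangle}
\newcommand{\Rey}{\mathit{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\partial}

\begin{document}
\title[Degrees of Freedom of the Clark$-\alpha$ Model]
{On the degrees of freedom of the Clark$-\alpha$ model:\\
improved upper bounds and a matching lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

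\begin{abstract}
Cao, Holm and Titi bounded the dimension of the global attractor of the
three--dimensional Clark$-\alpha$ model by $C(L/\alpha)^{3/4}(L/l_d)^3$, where
$L$ is the size of the periodic box and $l_d$ is the dissipation length. We
sharpen this estimate and complement it from below. First, we bound the
dimension in terms of the rate of strain alone, with a constant independent of
$\alpha$. For every force of fixed shape this gives a bound of order
$\Rey^{7/4}$ in the energy--based Reynolds number, where the earlier estimate
gives the Landau--Lifshitz count $\Rey^{9/4}$. Second, for each $\alpha\le L$ we
construct a smooth steady force for which the dimension is at least
$c(L/l_d)^3$ whenever $l_d\le c\alpha$, with $c$ an absolute constant. Thus, for
fixed $\alpha/L$, the largest dimension compatible with a given small
dissipation length is exactly of order $(L/l_d)^3$.
\end{abstract}
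\maketitle

\section{Introduction}\label{S-1}

The Clark$-\alpha$ model is a Large Eddy Simulation model in which the
tensor--diffusivity stress of Leonard \cite{Le} and of Clark, Ferziger and
Reynolds \cite{CFR} is smoothed by a Helmholtz filter of width $\alpha$. Cao,
Holm and Titi \cite{CHT} proved that it is globally well posed in a periodic box
and has a global attractor $\cA$. Adapting the analysis of the
Navier--Stokes$-\alpha$ (NS$-\alpha$) model in \cite{FHT}, they estimated the
Hausdorff and fractal dimensions of $\cA$ by
\begin{equation}\label{OLD}
d_H(\cA)\le d_F(\cA)\le C\Big(\frac L\alpha\Big)^{3/4}\Big(\frac L{l_d}\Big)^{3}.
\end{equation}
Gibbon and Holm \cite{GH} converted the corresponding NS$-\alpha$ estimate into
a bound of order $\Rey^{9/4}$ by the method of Doering and Foias \cite{DF}; see
\cite{Ali} for the modified Leray$-\alpha$ model. The same conversion turns
(\ref{OLD}) into a bound of order $\Rey^{9/4}$. Estimate (\ref{OLD}) is the one
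used in the comparative study \cite{PHMP}, and we know of no later improvement
of it, nor of any lower bound for this model.

For related systems, lower bounds usually come from Kolmogorov flows whose wave
number tends to infinity \cite{Liu}. Ilyin, Kostianko and Zelik \cite{IKZ}
obtained sharp two--sided estimates in this way for the damped Euler--Bardina
equations. For the three--dimensional Navier--Stokes--Voigt equations, Ilyin,
Kalantarov and Zelik \cite{IKaZ} proved an upper bound of order $G^{3/2}$ in the
Grashof number, and noted the absence of a matching lower bound.

Section \ref{S-2} fixes the notation and records the identities satisfied by the
nonlinear term. In section \ref{S-3} we show that the type of estimate found by
Ruelle \cite{Rue} and Lieb \cite{Lieb} for the Navier--Stokes equations holds
for the Clark$-\alpha$ model, uniformly in $\alpha$ (Theorem \ref{T-1}). This
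estimate implies (\ref{OLD}) with an additional factor that is at most one.
Combined with a weighted energy balance, it gives
\[
d_F(\cA)\le C\Big(\frac L\alpha\Big)^{3/2}G^{1/4}\Rey^{5/4},
\]
and hence a bound of order $\Rey^{7/4}$ (Theorem \ref{T-2}). In section
\ref{S-4} we construct steady solutions of the inviscid model which contain a
layer of particle paths that all have the same period and are unstable to short
waves. These flows are not steady solutions of the Euler equations. In section
\ref{S-5} we count their unstable eigenvalues at small viscosity by a trace
formula, and obtain
\[
d_H(\cA)\ge c\Big(\frac L{l_d}\Big)^3
\]
for a force that does not depend on the viscosity (Theorem \ref{T-3}). So the
exponent $3$ in (\ref{OLD}) cannot be lowered for general forces.

Several of the tools are borrowed. The inequalities for orthonormal families are
proved by Rumin's method \cite{Rum}. The short--wave equations are those of
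Friedlander and Vishik \cite{FV} and Lifschitz and Hameiri \cite{LH}; their
viscous form appears in \cite{SF}. Recovering spectral information from periodic
orbits through a trace is a classical idea \cite{DG}, which was used for the
dynamo problem in \cite{BCISV}.

\section{Preliminaries and Notations}\label{S-2}

Let $\Omega=[0,2\pi L]^3$, with periodic boundary conditions, and let
$\cH=I-\alpha^2\Delta$. Summing over repeated indices, the model reads
\[
\pp_tu-\nu\Delta u+(u\cdot\nabla)u
+\alpha^2\cH^{-1}\nabla\cdot(\pp_ju\otimes\pp_ju)+\nabla\varpi=f,
\qquad\nabla\cdot u=0,
\]
where $\varpi$ is the pressure and $f$ is independent of time.

\subsection{Notations}
Integrals over $\Omega$ are taken with respect to the probability measure
$d\mu=dx/|\Omega|$. The norm of $L^p(\mu)$ is $\|\cdot\|_p$, and $\|\cdot\|$ and
$(\cdot,\cdot)$ are the norm and inner product for $p=2$. The spaces $H,V_1,V_2$
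consist of the divergence--free, mean--zero fields in $L^2,H^1,H^2$. We write
$P_\sigma$ for the orthogonal projection onto $H$, $A=-P_\sigma\Delta$, and
$Du=\frac12(\nabla u+\nabla u^T)$. The space $V_1$ carries the energy inner
product
\[
(u,w)_\alpha=(u,w)+\alpha^2(\nabla u,\nabla w),\qquad
\|u\|_\alpha^2=(u,u)_\alpha .
\]
The letters $c,C$ denote positive absolute constants, unless stated otherwise.
Set
\begin{gather*}
\cN(u,w)=P_\sigma\big[(u\cdot\nabla)w
+\alpha^2\cH^{-1}\big((\pp_ju\cdot\nabla)\pp_jw\big)\big],\\
\cL_uw=\cN(u,w)+\cN(w,u).
\end{gather*}
The model then takes the functional form studied in \cite{CHT},
\begin{equation}\label{EQ}
\frac{du}{dt}+\nu Au+\cN(u,u)=f,\qquad 0\ne f\in V_1 .
\end{equation}
By \cite{CHT}, equation (\ref{EQ}) generates a semigroup $S(t)$ on $V_1$, whose
global attractor $\cA$ is compact in $V_1$ and bounded in $V_2$.

\begin{proposition}\label{P-1}
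For $u,w\in V_2$ we have $(\cN(u,u),u)_\alpha=0$ and
\begin{align}
(\cN(w,w),u)_\alpha&=-\int_\Omega Du:\big[\cH(w\otimes w)
+\alpha^2\pp_jw\otimes\pp_jw\big]\,d\mu,\label{ID-1}\\
(\cL_uw,w)_\alpha&=\int_\Omega Du:\big[w\otimes w-\alpha^2\pp_jw\otimes\pp_jw
-2\alpha^2w\otimes\Delta w\big]\,d\mu.\label{ID-2}
\end{align}
\end{proposition}
\begin{proof}
By density we may take $u,w$ smooth. Integration by parts gives (\ref{ID-1}). It
also gives
\[
((u\cdot\nabla)u,\cH u)=\alpha^2((\pp_ju\cdot\nabla)u,\pp_ju)
=-\alpha^2((\pp_ju\cdot\nabla)\pp_ju,u),
\]
which is the first assertion. Apply that assertion to $u+sw$ and collect the
terms in $s^2$. The result is $(\cL_uw,w)_\alpha=-(\cN(w,w),u)_\alpha$.
Expanding $\cH(w\otimes w)$ in (\ref{ID-1}) now yields (\ref{ID-2}).
\end{proof}

In particular, solutions on $\cA$ obey the energy balance
\begin{equation}\label{EN}
\frac12\frac d{dt}\|u\|_\alpha^2+\nu\|\nabla u\|_\alpha^2=(f,u)_\alpha .
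\end{equation}
For a functional $F$ on $\cA$, let
\[
\ang F=\sup_{u_0\in\cA}\ \limsup_{t\to\infty}\frac1t\int_0^tF(S(s)u_0)\,ds .
\]
If $F$ is continuous on $\cA$, the supremum and the upper limit may be
interchanged. Indeed, by the Krylov--Bogolyubov argument and the ergodic
theorem, both orders give the maximum of the integral of $F$ over invariant
probability measures. We define
\begin{gather*}
\epsilon=\nu\ang{\|\nabla u\|_\alpha^2},\qquad
\epsilon_0=\nu\ang{\|\nabla u\|^2},\qquad
l_d=\Big(\frac{\nu^3}{\epsilon}\Big)^{1/4},\\
G=\frac{L^3\|f\|_\alpha}{\nu^2},\qquad
\Rey=\frac L\nu\ang{\|u\|_\alpha^2}^{1/2}.
\end{gather*}
Here $\epsilon$ is the dissipation rate of \cite{CHT}, taken per unit volume,
and $\epsilon_0\le\epsilon$ is its translational part. Note that $\Rey$ is
formed with the conserved energy of the model, and not with $\|u\|^2$ alone. The
Poincar\'e inequality and (\ref{EN}) give
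\begin{equation}\label{GR}
\Rey^2\le(L/l_d)^4\le G\,\Rey .
\end{equation}

\subsection{Two criteria for the dimension}
Since $L^1\subset H^{-7/4}$, the bilinear map $\cN$ is bounded from
$V_1\times V_1$ to $D(A^{-3/8})$. Thus (\ref{EQ}) is a semilinear parabolic
equation in the sense of \cite{Hen}, and $S(t)$ is smooth on $V_1$. The
following two standard results therefore apply.

\smallskip\noindent
(A) \emph{Volume contraction} (see \cite{Tem}; this form is due to Chepyzhov and
Ilyin \cite{CI}). For $u\in\cA$, let $\Tr_N(u)$ be the supremum of
\[
-\sum_{i=1}^N\big[\nu\|\nabla\phi_i\|_\alpha^2+(\cL_u\phi_i,\phi_i)_\alpha\big]
\]
over all families $\phi_1,\dots,\phi_N\in V_2$ that are orthonormal in
$(\cdot,\cdot)_\alpha$. Suppose that, for all $N\ge1$,
\[
\limsup_{t\to\infty}\ \sup_{u_0\in\cA}\frac1t\int_0^t\Tr_N(S(s)u_0)\,ds\le g(N),
\]
where $g$ is continuous and concave on $[0,\infty)$, $g(0)\ge0$, and $g<0$ on
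$(d_*,\infty)$. Then $d_F(\cA)\le d_*$.

\smallskip\noindent
(B) \emph{Unstable manifolds} \cite{BV}. Let $u_*$ be a steady solution, and
suppose that $-\nu A-\cL_{u_*}$ has $N$ eigenvalues with positive real part,
counted with algebraic multiplicity. Then $\cA$ contains an $N$--dimensional
local unstable manifold of $u_*$, so $d_H(\cA)\ge N$.

\section{Upper Bounds for the Dimension}\label{S-3}

In the proofs of this section we choose units in which $L=\nu=1$.

\subsection{Density estimates}
Let $\phi_1,\dots,\phi_N\in V_2$ be orthonormal in $(\cdot,\cdot)_\alpha$, and
put
\[
T=\sum_i\|\nabla\phi_i\|_\alpha^2,\qquad
\rho=\sum_i\big(|\phi_i|^2+\alpha^2|\nabla\phi_i|^2\big),\qquad
\varrho=\alpha^2\sum_i|\phi_i|^2 .
\]

\begin{lemma}\label{L-1}
For every $\alpha>0$ we have $\|\rho\|_1=N$, $T\ge cN^{5/3}$, and
\[
\|\rho\|_{5/3}^{5/3}\le CT,\qquad\|\varrho\|_3^3\le CN,\qquad
\|\varrho\|_5^5\le CT .
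\]
\end{lemma}
\begin{proof}
Let $\rho^{\le K},\varrho^{\le K}$ be the densities formed from the Fourier
modes of the $\phi_i$ with $|k|\le K$. Let $\rho^{>K},\varrho^{>K}$ be formed
from the remaining modes. Bessel's inequality, applied to the evaluation at a
point of each component and of each of its derivatives, gives
\[
\rho^{\le K}\le3\sum_{0<|k|\le K}1\le CK^3,\qquad
\varrho^{\le K}\le3\sum_{0<|k|\le K}\frac{\alpha^2}{1+\alpha^2|k|^2}\le CK .
\]
By the triangle inequality, $\rho^{>K}(x)\ge\rho(x)/4$ when
$K\le c\rho(x)^{1/3}$, and $\varrho^{>K}(x)\ge\varrho(x)/4$ when
$K\le c\varrho(x)$. Parseval's identity and Fubini's theorem then give
\begin{align*}
T&=\int_\Omega\int_0^\infty\rho^{>K}\,2K\,dK\,d\mu
\ge c\|\rho\|_{5/3}^{5/3},\\
N\ge\alpha^2\sum_i\|\nabla\phi_i\|^2
&=\int_\Omega\int_0^\infty\varrho^{>K}\,2K\,dK\,d\mu\ge c\|\varrho\|_3^3,\\
T\ge\alpha^2\sum_i\|\Delta\phi_i\|^2
&=\int_\Omega\int_0^\infty\varrho^{>K}\,4K^3\,dK\,d\mu\ge c\|\varrho\|_5^5 .
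\end{align*}
Finally, $N=\|\rho\|_1\le\|\rho\|_{5/3}\le CT^{3/5}$.
\end{proof}

\subsection{Trace estimate}
Fix $p\in[5/2,3]$, and let
\[
p'=\frac p{p-1}\in\Big[\frac32,\frac53\Big],\qquad
q=\frac p{p-2}\in[3,5],\qquad r=\frac{2p}{2p-3}\in\Big[2,\frac52\Big].
\]
Interpolation between the bounds of Lemma \ref{L-1} gives
\[
\|\rho\|_{p'}\le CN^{1-\frac5{2p}}T^{\frac3{2p}},\qquad
\|\varrho\|_q^{1/2}\le CN^{1-\frac5{2p}}T^{\frac3{2p}-\frac12}.
\]
By (\ref{ID-2}) and the inequalities of H\"older and Young,
\begin{align*}
\sum_i|(\cL_u\phi_i,\phi_i)_\alpha|
&\le\|Du\|_p\Big(\|\rho\|_{p'}+2\|\varrho\|_q^{1/2}T^{1/2}\Big)\\
&\le C\|Du\|_p\,N^{1-\frac5{2p}}T^{\frac3{2p}}
\le\frac T2+C\|Du\|_p^r\,N^{\frac{5-2r}3}.
\end{align*}
Consequently,
\begin{equation}\label{TR}
\Tr_N(u)\le-cN^{5/3}+C\|Du\|_p^r\,N^{(5-2r)/3}.
\end{equation}
Neither $\alpha$ nor the second derivatives of $u$ appear in (\ref{TR}). This
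yields our first result.

\begin{theorem}\label{T-1}
Let $\alpha>0$, $5/2\le p\le3$, $r=2p/(2p-3)$ and
$\sigma_p=\ang{\|Du\|_p^r}^{1/r}$. Then
\[
d_F(\cA)\le C\Big(\frac{L^2\sigma_p}{\nu}\Big)^{3/2},
\]
where $C$ is an absolute constant.
\end{theorem}
\begin{proof}
The functional $\|Du\|_p^r$ is continuous on $\cA$, because $\cA$ is compact in
$V_1$ and bounded in $V_2$. By (\ref{TR}), criterion (A) applies with
$g(N)=-cN^{5/3}+C\sigma_p^rN^{(5-2r)/3}$. This function is concave, since
$0\le(5-2r)/3\le1/3$, and it is negative for $N>C\sigma_p^{3/2}$.
\end{proof}

\subsection{Reynolds number scaling}
The freedom in the choice of $p$ lets us match $\sigma_p$ with the quantities
that the energy balance controls.

\begin{theorem}\label{T-2}
For all $\alpha,\nu,L>0$ and $0\ne f\in V_1$,
\begin{align}
d_F(\cA)&\le C\Big(\frac{\epsilon_0}\epsilon\Big)^{3/8}
\Big(\frac L\alpha\Big)^{3/4}\Big(\frac L{l_d}\Big)^3,\label{UP-1}\\
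d_F(\cA)&\le C\Big(\frac L\alpha\Big)^{3/2}G^{1/4}\Rey^{5/4}.\label{UP-2}
\end{align}
Moreover, there is a constant $C_f$, depending only on $\alpha/L$ and on the
shape $f(L\,\cdot)/\|f\|_\alpha$ of the force, such that
\begin{equation}\label{UP-3}
d_F(\cA)\le C_f\,\Rey^{7/4}\qquad\text{whenever }\Rey\ge1 .
\end{equation}
\end{theorem}
\begin{proof}
Take $p=3$, so that $r=2$. From $\|\nabla u\|_3^2\le C\|\nabla u\|\,\|\Delta u\|$
we get $\sigma_3^2\le C\alpha^{-1}(\epsilon_0\epsilon)^{1/2}$. Theorem \ref{T-1}
gives (\ref{UP-1}).

Next, multiply (\ref{EN}) by $\|u\|_\alpha$. This gives
\[
\frac13\frac d{dt}\|u\|_\alpha^3+\|u\|_\alpha\|\nabla u\|_\alpha^2
\le G\|u\|_\alpha^2,
\]
so $\ang{\|u\|_\alpha\|\nabla u\|_\alpha^2}\le G\,\Rey^2$. Take $p=18/7$, so
that $r=12/5$. We have
\[
\|\nabla u\|_{18/7}\le\|\nabla u\|^{2/3}\|\nabla u\|_6^{1/3}
\le C\alpha^{-1}\|u\|_\alpha^{2/3}\|\nabla u\|_\alpha^{1/3}.
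\]
H\"older's inequality in time now gives
\[
\sigma_p^{12/5}\le C\alpha^{-12/5}
\ang{\|u\|_\alpha\|\nabla u\|_\alpha^2}^{2/5}\ang{\|u\|_\alpha^2}^{3/5}
\le C\alpha^{-12/5}G^{2/5}\Rey^2 .
\]
Thus $\sigma_p\le C\alpha^{-1}G^{1/6}\Rey^{5/6}$, and (\ref{UP-2}) follows from
Theorem \ref{T-1}.

To eliminate $G$ we argue as in \cite{DF}. Choose a trigonometric polynomial
$\psi\in V_1$ with $(f,\psi)_\alpha=\|f\|_\alpha$; it can be chosen to depend
only on $\alpha$ and on the shape of $f$. Testing (\ref{EQ}) with $\psi$ and
using (\ref{ID-1}), we find
\[
G\le\frac d{dt}(u,\psi)_\alpha+\|A\psi\|_\alpha\|u\|_\alpha
+\big(\|\nabla\cH\psi\|_\infty+\|\nabla\psi\|_\infty\big)\|u\|_\alpha^2 .
\]
Averaging in time gives $G\le C_f(\Rey+\Rey^2)$. Together with (\ref{UP-2}),
this proves (\ref{UP-3}).
\end{proof}

\begin{remark}
By (\ref{GR}) and the bound $G\le C_f\Rey^2$ for $\Rey\ge1$, estimate
(\ref{OLD}) gives the orders $G^{3/4}\Rey^{3/4}$ and $\Rey^{9/4}$. Estimate
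(\ref{UP-2}) gains the factor $(\Rey/G)^{1/2}\le1$ over the first of these.
Suppose that the flow obeys Kolmogorov's dissipation law, that is,
$(L/l_d)^4$ is comparable to $\Rey^3$. Then (\ref{UP-3}) is of order
$(L/l_d)^{7/3}$, in place of $(L/l_d)^3$.
\end{remark}

\section{Steady Flows and Short--Wave Instability}\label{S-4}

From now on $\alpha\le L$. Let $m$ be the integer part of $L/\alpha$, and take
$L/m$ as the unit of length. In these units
\[
\Omega=[0,2\pi m]^3,\qquad\tfrac12\le\alpha\le1,\qquad
\kappa:=(1+\alpha^{-2})^{1/2}\in[\sqrt2,\sqrt5].
\]
\emph{All constants and error terms in sections \ref{S-4} and \ref{S-5} are
uniform in $m$ and $\alpha$.}

\subsection{Steady solutions of the inviscid model}
Consider the divergence--free field
\begin{equation}\label{UU}
U(x)=\big(a(x_2),\,0,\,b(x_2)\cos x_1\big).
\end{equation}
We have $(U\cdot\nabla)U=-ab\sin x_1\,e_3$ and
$(\pp_jU\cdot\nabla)\pp_jU=-a'b'\sin x_1\,e_3$. Hence
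\[
\cH\cN(U,U)=\alpha^2\big[(ab)''-a'b'-\kappa^2ab\big]\sin x_1\,e_3 .
\]
So $\cN(U,U)=0$ provided that
\begin{equation}\label{ODE}
(ba')'+(b''-\kappa^2b)\,a=0 .
\end{equation}
This is one equation for two functions. We use the freedom to make $a$ constant
on an interval.

\begin{proposition}\label{P-2}
For each $\alpha\in[\frac12,1]$ there are smooth even functions $a,b$ that solve
{\em(\ref{ODE})} and have the following properties.
\begin{enumerate}
\item[(i)] $a(y+\pi)=-a(y)$ and $b(y+\pi)=b(y)$.
\item[(ii)] $a=1$ and $b=\cosh\kappa y$ for $|y|\le\pi/4$.
\item[(iii)] Each derivative of $a$ and $b$, including that of order zero, is
bounded uniformly in $\alpha$.
\item[(iv)] For each integer $n\ge1$, the measure of
\[
\{y\in[\pi/4,3\pi/4]:\ \dist(na(y),\Z)\le\delta\}
\]
tends to zero as $\delta\to0$, uniformly in $\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a smooth function $\chi$ on $[0,\pi/2]$ which equals $1$ on $[0,\pi/4]$, is
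real analytic with $0<\chi<1$ on $(\pi/4,\pi/2)$, and vanishes to infinite order
at $\pi/2$. For $\tau\ge0$ put
\[
R(y)=\frac\kappa2\,\chi(y)\tanh\kappa y+\tau\chi(y)(1-\chi(y)),
\]
and extend $R$ to a smooth, odd, $\pi$--periodic function. Let
$b(y)=\exp(2\int_0^yR)$, which is even and $\pi$--periodic. Let $a$ be the
solution of (\ref{ODE}) with $a(0)=1$ and $a'(0)=0$. Then $a$ is even. On
$[0,\pi/4]$ we have $b=\cosh\kappa y$ and $(ba')'=0$, which gives (ii).

The substitution $\varphi=ab^{1/2}$ turns (\ref{ODE}) into
\[
-\varphi''+(\kappa^2-R'-3R^2)\varphi=0,\qquad\varphi'(0)=0 .
\]
Let $E_j(\alpha,\tau)$ be the $j$--th eigenvalue of the operator on the left, on
$(0,\pi/2)$, with a Neumann condition at $0$ and a Dirichlet condition at
$\pi/2$. It is continuous in $(\alpha,\tau)$. Fix $j$ so large that
$E_j(\alpha,0)>0$ for all $\alpha\in[\frac12,1]$. As $\tau\to\infty$, the
potential tends to $-\infty$ on compact subsets of $(\pi/4,\pi/2)$, uniformly in
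$\alpha$. By the min--max principle there is an absolute constant $\tau_1$ with
$E_j(\alpha,\tau_1)<0$ for all $\alpha$. Choose
$\tau=\tau(\alpha)\in(0,\tau_1)$ with $E_j(\alpha,\tau)=0$. Then $a(\pi/2)=0$.
Since $b$ is even about $\pi/2$, the function $a$ is odd about $\pi/2$. This
proves (i), and (iii) holds because $\tau\le\tau_1$.

The pairs $(\alpha,\tau)\in[\frac12,1]\times[0,\tau_1]$ with $a(\pi/2)=0$ form a
compact set. For each such pair, $a$ is analytic and nonconstant on
$(\pi/4,\pi/2)$ and on $(\pi/2,3\pi/4)$, so its level sets there are null. If
(iv) failed, then along a convergent sequence of pairs the functions $a$ would
converge uniformly to one that takes values in $n^{-1}\Z$ on a subset of
$[\pi/4,3\pi/4]$ of positive measure. This is impossible.
\end{proof}

Let $U$ be given by (\ref{UU}) with these profiles. It is smooth,
$2\pi$--periodic and of mean zero, and it satisfies $\cN(U,U)=0$. By (ii) and
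(iii),
\begin{equation}\label{UN}
c\le\|U\|_\alpha\le C,\qquad c\le\|\nabla U\|_\alpha\le C,\qquad
c\le\|AU\|_\alpha\le C .
\end{equation}
We have $a=\pm1$ in the layers
\[
\Sigma_+=\{x:\dist(x_2,2\pi\Z)<\pi/4\},\qquad\Sigma_-=\Sigma_++\pi e_2 .
\]

\subsection{Short--wave instability}
Let $\Phi_t$ be the flow of $U$ on $\mathbb R^3$, and let $J$ be the matrix
$J_{il}=\pp_lU_i$. Along the path $\Phi_t(x)$ consider the system
\begin{equation}\label{BAS}
\dot\zeta=-J^T\zeta,\qquad
\dot v=-Jv+2\,\frac{\zeta\cdot Jv}{|\zeta|^2}\,\zeta,\qquad
\zeta(0)=\xi\ne0 .
\end{equation}
It conserves $\zeta\cdot v$. For $x\in\Sigma_\pm$ we have
$\Phi_{2\pi}(x)=x\pm2\pi e_1$. Along such a path, $Jv=(\omega\cdot v)e_3$, where
\[
\omega(t)=\big(-b(x_2)\sin\theta,\ b'(x_2)\cos\theta,\ 0\big),\qquad
\theta=x_1\pm t .
\]
Thus $\dot\zeta=-\zeta_3\omega$. Since $\omega$ has mean zero, $\zeta$ is
$2\pi$--periodic. Let $M(x,\xi):\xi^\perp\to\xi^\perp$ be the map
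$v(0)\mapsto v(2\pi)$, and let
\[
Q(x,\xi)=\int_0^{2\pi}|\zeta(t)|^2\,dt\ge c|\xi|^2 .
\]

\begin{lemma}\label{L-2}
\begin{enumerate}
\item[(i)] If $x\in\Sigma_+\cup\Sigma_-$ and $n$ is even, then $\tr M^n\ge-2$.
\item[(ii)] There is a subset of $\Sigma_+\times\{1/3\le|\xi|\le1/2\}$, of
measure at least $c$ with respect to $d\mu\,d\xi$, on which
$e^{-nQ}\tr M^n\ge2^n$ for all $n\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix of the equation for $v\in\mathbb R^3$ has trace
$2\zeta\cdot J\zeta/|\zeta|^2=-\frac d{dt}\log|\zeta|^2$, so its period map has
determinant one. That map preserves $\xi\cdot v$, so $\det M=1$ as well. Hence
$\tr M^n=(\tr M^{n/2})^2-2\ge-2$ for even $n$.

For (ii), define $y_*$ by $\sinh\kappa y_*=\alpha$. Then
$0<y_*\le\alpha/\kappa\le1/\sqrt2<\pi/4$, and
\[
b(y_*)=b'(y_*)=\beta:=\sqrt{1+\alpha^2}.
\]
Let $x_2=y_*$, and write $e_r=(\cos\theta,\sin\theta,0)$ and
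$e_\theta=(-\sin\theta,\cos\theta,0)$. Then $\omega=\beta e_\theta$, and the
first equation in (\ref{BAS}) has the solution
\[
\zeta=\frac{e_3-\beta e_r}{\sqrt{6(1+\beta^2)}},\qquad
|\zeta|^2=\frac16,\qquad Q=\frac\pi3 .
\]
Write $v\in\zeta^\perp$ as $v=v_1(e_r+\beta e_3)+v_2e_\theta$. Then
$Jv=\beta v_2e_3$, and the second equation becomes
\[
\dot v_1=-\gamma^2v_2,\qquad\dot v_2=-v_1,\qquad
\gamma^2=\frac{\beta^2-1}{\beta^2+1}=\frac{\alpha^2}{2+\alpha^2}\ge\frac19 .
\]
So $M$ has the eigenvalues $e^{\pm2\pi\gamma}$, and
$e^{2\pi\gamma-Q}\ge e^{\pi/3}>2$.

In $\Sigma_+$, the functions $\tr M$ and $Q$ are continuous in $(\alpha,x,\xi)$,
$2\pi$--periodic in $x$, and independent of $m$. By compactness there is an
absolute constant $\delta>0$ with the following property. If $x_2$ is within
$\delta$ of $y_*$ modulo $2\pi$, and $\xi$ is within $\delta$ of the vector
$\zeta(0)$ above, then $x\in\Sigma_+$, $1/3\le|\xi|\le1/2$, and $M$ has two
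positive eigenvalues, the larger being at least $2e^Q$. This proves (ii).
\end{proof}

\section{Lower Bound for the Dimension}\label{S-5}

For $0<h\le1$ consider the operator
\[
\Lambda_h=-h^2A-\cL_U
\]
in the complexification of $H$, with domain $V_2$. It has compact resolvent and
generates an analytic semigroup. Its generalized eigenfunctions are smooth. Let
$N_h$ be the number of its eigenvalues with positive real part, counted with
algebraic multiplicity. We will show that $N_h\ge c(m/h)^3$ for small $h$.

\subsection{Smoothing estimate}

\begin{lemma}\label{L-3}
In the operator norm of $H$, we have $\|e^{t\Lambda_h}\|\le e^{Ct}$ and
$\|(1+h^2A)^2e^{2\pi\Lambda_h}\|\le C$.
\end{lemma}
\begin{proof}
We have $\cL_Uw=P_\sigma(U\cdot\nabla)w+\mathcal Kw$, where
\[
\mathcal Kw=P_\sigma\Big[Jw+\alpha^2\cH^{-1}\big((\pp_jU\cdot\nabla)\pp_jw
+(\pp_jw\cdot\nabla)\pp_jU\big)\Big].
\]
The operator $\cH^{-1}$ gains two derivatives, so $\mathcal K$ is bounded on
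$H^j$ for $0\le j\le4$. Let $w(t)=e^{t\Lambda_h}w_0$ with $w_0$ smooth, and let
$Y_j=\|(1+A)^{j/2}w\|^2$. Since $\nabla\cdot U=0$, the usual energy estimate
gives
\[
\dot Y_j\le-2h^2Y_{j+1}+CY_j,\qquad0\le j\le4 .
\]
Therefore $Z=\sum_{j=0}^4(h^2t)^jY_j/j!$ satisfies $\dot Z\le CZ$, and
$Z(0)=\|w_0\|^2$. Both bounds follow.
\end{proof}

\subsection{Evolution of plane waves}
Let $0\ne k\in m^{-1}\Z^3$ and $\xi=hk$, and let $e\perp\xi$ be a real unit
vector. Put $w_{k,e}=e\exp(ik\cdot x)$. Solve (\ref{BAS}) with $v(0)=e$, and
define the amplitude $W$ by
\[
W(t,\Phi_t(x))=\frac{|\xi|}{|\zeta(t)|}
\exp\Big(-\int_0^t|\zeta|^2\,ds\Big)\,v(t).
\]
Let $\cE(t,x)=\exp(ik\cdot\Phi_{-t}(x))$, which is periodic on $\Omega$.

\begin{lemma}\label{L-4}
Fix $t_0>0$ and $K>1$. For $0\le t\le t_0$ and $1/K\le|\xi|\le K$,
\[
\|e^{t\Lambda_h}w_{k,e}-W(t)\cE(t)\|\le C(t_0,K)\,h .
\]
\end{lemma}
\begin{proof}
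Let $\eta=\nabla(\xi\cdot\Phi_{-t}(x))$ and $\hat\eta=\eta/|\eta|$. Then
$\eta(t,\Phi_t(x))=\zeta(t)$, so $|\eta|$ is bounded below and $W\cdot\eta=0$.
Also $\nabla\cE=ih^{-1}\eta\cE$ and $(\pp_t+U\cdot\nabla)\cE=0$. By (\ref{BAS}),
\begin{equation}\label{AMP}
(\pp_t+U\cdot\nabla)W+JW-(\hat\eta\cdot J\hat\eta)W+|\eta|^2W
=2(\hat\eta\cdot JW)\,\hat\eta .
\end{equation}
Call a periodic function an amplitude if it and each of its derivatives are
bounded in terms of $t_0$ and $K$ only. The symbol $O(\cdot)$ will refer to the
$L^2(\mu)$ norm. For an amplitude $g$ we claim that
\begin{equation}\label{OSC}
P_\sigma(g\eta\cE)=O(h),\qquad
\alpha^2\cH^{-1}(g\cE)=h^2|\eta|^{-2}g\cE+O(h^3).
\end{equation}
The first relation follows from $g\eta\cE=-ih\nabla(g\cE)+ih\cE\nabla g$. For
the second, note that
\[
\cH\big(h^2|\eta|^{-2}g\cE\big)=\alpha^2g\cE+hg_1\cE
\]
with $g_1$ an amplitude, and apply $\cH^{-1}$. Starting from
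$\|\cH^{-1}\|\le1$, this identity shows successively that $\cH^{-1}(g\cE)$ is
$O(h)$ and then $O(h^2)$, for every amplitude $g$. Using the last bound for
$g_1$ proves (\ref{OSC}).

Now put
\[
\tilde w=\nabla\times\big(ih|\eta|^{-2}(\eta\times W)\cE\big)=(W+hW_1)\cE .
\]
Here $W_1$ is an amplitude, $\tilde w\in H$, and $\tilde w(0)=w_{k,e}$. By
(\ref{OSC}),
\[
\alpha^2\cH^{-1}\big((\pp_jU\cdot\nabla)\pp_j\tilde w
+(\pp_j\tilde w\cdot\nabla)\pp_jU\big)=-(\hat\eta\cdot J\hat\eta)W\cE+O(h).
\]
Moreover, $-h^2\Delta\tilde w=|\eta|^2W\cE+O(h)$. Hence (\ref{AMP}) and
(\ref{OSC}) give
\[
\pp_t\tilde w-\Lambda_h\tilde w
=P_\sigma\big[2(\hat\eta\cdot JW)\hat\eta\,\cE\big]+O(h)=O(h).
\]
Duhamel's formula and Lemma \ref{L-3} complete the proof.
\end{proof}

\subsection{The number of unstable modes}

\begin{proposition}\label{P-3}
There are absolute constants $c,h_0>0$ such that $N_h\ge c(m/h)^3$ for
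$0<h\le h_0$.
\end{proposition}
\begin{proof}
\emph{Step 1. Reduction to a trace.}
Let $(\mathcal Tw)(x)=w(x+2\pi e_1)$ and $\cM=\mathcal Te^{2\pi\Lambda_h}$. The
unitary operator $\mathcal T$ commutes with $\Lambda_h$, and $\mathcal T^m=I$.
Thus $\cM^m=e^{2\pi m\Lambda_h}$, and exactly $N_h$ of the eigenvalues $z_j$ of
$\cM$ lie outside the closed unit disk.

A ball of radius $s$ about the origin contains at most $C(sm/h)^3$ nonzero
points of the lattice $(h/m)\Z^3$. By Lemma \ref{L-3}, $\cM$ is therefore of
trace class, with
\[
\|\cM\|_{\rm tr}\le C\Tr(1+h^2A)^{-2}\le C_1(m/h)^3,\qquad\|\cM\|\le C_2 .
\]
Weyl's inequality gives $\sum_j|z_j|\le\|\cM\|_{\rm tr}$, and Lidskii's theorem
gives $\Tr\cM^n=\sum_jz_j^n$; see \cite{Sim}. Separating the eigenvalues with
$|z_j|\le1$ from the others, we obtain
\begin{equation}\label{TR-UP}
|\Tr\cM^n|\le C_1(m/h)^3+C_2^nN_h,\qquad n\ge1 .
\end{equation}

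\emph{Step 2. The trace in the Fourier basis.}
Fix an even $n$, and let $t=2\pi n$. For each $k$, let $e$ run over a real
orthonormal basis of $k^\perp$. The $w_{k,e}$ then form an orthonormal basis of
$H$. By Lemma \ref{L-3},
\[
|(\cM^nw_{k,e},w_{k,e})|\le C(n)\,(1+|hk|^2)^{-2}.
\]
For $K\ge3$, choose a smooth function $0\le\vartheta\le1$ which equals $1$ for
$1/K\le|\xi|\le K$ and is supported in $1/(2K)\le|\xi|\le2K$. By the lattice
count above, inserting the factor $\vartheta(hk)$ in the sum defining
$(h/m)^3\Tr\cM^n$ changes it by at most $C_3(n)/K$.

To the remaining terms we apply Lemma \ref{L-4}. Put
\[
\ell(x)=\Phi_t(x)-x-te_1,\qquad F(x,\xi)=\sum_eW(t,\Phi_t(x))\cdot e .
\]
The function $F$ does not depend on the basis of $\xi^\perp$, and it is smooth
for $\xi\ne0$. In the inner product $(\mathcal T^n(W\cE),w_{k,e})$, make the
measure--preserving change of variables $x\mapsto\Phi_t(x)-te_1$. This gives
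\begin{equation}\label{TR-1}
\Big|\Big(\frac hm\Big)^3\Tr\cM^n-\int_\Omega I(x)\,d\mu\Big|
\le\frac{C_3(n)}K+C(n,K)\,h,
\end{equation}
where
\[
I(x)=\Big(\frac hm\Big)^3\sum_{k\in m^{-1}\Z^3}
\vartheta(hk)F(x,hk)\,e^{-ik\cdot\ell(x)} .
\]

\emph{Step 3. Poisson summation.}
In this step, constants may depend on $n$ and $K$. Let
$\hat F(x,z)=\int\vartheta(\xi)F(x,\xi)e^{-i\xi\cdot z}\,d\xi$. Then
$|\hat F(x,z)|\le C(1+|z|)^{-4}$, and the Poisson summation formula gives
\[
I(x)=\sum_{j\in\Z^3}\hat F\Big(x,\frac{\ell(x)+2\pi mj}h\Big).
\]
At most one $j$ satisfies $|\ell(x)+2\pi mj|<\pi$, and all the other terms
together are $O(h^4)$. Let $\delta(x)=\dist(\ell(x),2\pi m\Z^3)$. It follows
that $|I|\le C$ everywhere, and that
\[
I(x)=\int\vartheta F\,d\xi+O(h^4)\ \text{ if }\delta(x)=0,\qquad
I(x)=O(h^2)\ \text{ if }\delta(x)\ge h^{1/2}.
\]
On $\Sigma_+$ we have $\ell=0$. On $\Sigma_-$ we have $\ell=-4\pi ne_1$, so
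either $\delta=0$ throughout $\Sigma_-$ or $\delta\ge2\pi$ throughout
$\Sigma_-$. In general $\ell_1=2\pi n(a(x_2)-1)$, so
$\delta\ge2\pi\dist(na(x_2),\Z)$. By Proposition \ref{P-2}(iv), the set of
points outside the layers at which $\delta<h^{1/2}$ has $\mu$--measure tending
to zero with $h$. In the layers, $F=e^{-nQ}\tr M^n$. Therefore
\begin{equation}\label{TR-2}
\int_\Omega I\,d\mu=\int_\Sigma\int_{\mathbb R^3}
\vartheta\,e^{-nQ}\tr M^n\,d\xi\,d\mu+o(1)\qquad\text{as }h\to0,
\end{equation}
uniformly in $m$ and $\alpha$. Here $\Sigma$ is either $\Sigma_+$ or
$\Sigma_+\cup\Sigma_-$.

\emph{Step 4. Choice of the parameters.}
By Lemma \ref{L-2} and the bound $Q\ge c|\xi|^2$, the double integral in
(\ref{TR-2}) is at least $c_42^n-C_4$, where $c_4$ and $C_4$ do not depend on
$n$ or $K$. First fix an even $n$ with $c_42^n\ge C_1+C_4+3$. Then fix $K\ge3$
with $C_3(n)/K\le1$. Finally, choose $h_0$ so that, for $h\le h_0$, the
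remaining errors in (\ref{TR-1}) and (\ref{TR-2}) add up to at most $1$ in
modulus. We obtain $|\Tr\cM^n|\ge(C_1+1)(m/h)^3$. By (\ref{TR-UP}),
$N_h\ge C_2^{-n}(m/h)^3$.
\end{proof}

It remains to compare $h$ with the dissipation length, which is defined by a
supremum over the whole attractor. This is where the identity $\cN(U,U)=0$ is
needed.

\begin{theorem}\label{T-3}
There is an absolute constant $c_0>0$ with the following property. For every
$0<\alpha\le L$ there is a smooth field $f_0\in V_1$, depending only on $\alpha$
and $L$, such that for all $\nu,\lambda>0$ the system {\em(\ref{EQ})} with
$f=\lambda f_0$ has $l_d$ proportional to $\nu\lambda^{-1/2}$, and
\begin{equation}\label{TWO}
c_0\Big(\frac L{l_d}\Big)^3\le d_H(\cA)\le d_F(\cA)
\le C\Big(\frac L\alpha\Big)^{3/4}\Big(\frac L{l_d}\Big)^3
\qquad\text{whenever }l_d\le c_0\alpha .
\end{equation}
In particular, for the fixed force $f_0$ and $\nu\to0$, both dimensions are
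comparable to each of $(L/l_d)^3$, $G^{3/2}$ and $\Rey^{3/2}$, with constants
depending only on $\alpha/L$.
\end{theorem}
\begin{proof}
We keep the units of section \ref{S-4} and take $f_0=AU$. Since $\cN(U,U)=0$,
the field $u_*=(\lambda/\nu)U$ is a steady solution of (\ref{EQ}). For any
solution on $\cA$, the balance (\ref{EN}) gives
\[
\frac12\frac d{dt}\|u\|_\alpha^2+\nu\|\nabla u\|_\alpha^2
=\nu(\nabla u_*,\nabla u)_\alpha
\le\frac\nu2\|\nabla u_*\|_\alpha^2+\frac\nu2\|\nabla u\|_\alpha^2 .
\]
So no solution dissipates more on average than $u_*$, and
$\epsilon=\nu\|\nabla u_*\|_\alpha^2$. With $h=\nu\lambda^{-1/2}$, this says
that
\[
l_d=h\,\|\nabla U\|_\alpha^{-1/2}.
\]
By (\ref{UN}), $ch\le l_d\le Ch$. Hence $l_d\le c_0\alpha$ implies $h\le h_0$,
if $c_0$ is small enough. The linearization at $u_*$ is
\[
-\nu A-\cL_{u_*}=\frac\lambda\nu\,\Lambda_h .
\]
Criterion (B) and Proposition \ref{P-3} give
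\[
d_H(\cA)\ge N_h\ge c(m/h)^3\ge c_0(L/l_d)^3,
\]
after decreasing $c_0$ if necessary. The upper bound in (\ref{TWO}) follows from
(\ref{UP-1}).

Finally, $G=m^3h^{-2}\|AU\|_\alpha$, and $\Rey\ge mh^{-2}\|U\|_\alpha$ because
$u_*\in\cA$. Also $\Rey\le G$, by (\ref{GR}). For fixed $m$, the numbers $G$,
$\Rey$ and $(L/l_d)^2$ are therefore all comparable to $h^{-2}$.
\end{proof}

\begin{remark}
For fixed $\alpha/L$, Theorem \ref{T-3} determines the optimal order of the
dimension in terms of $l_d$ and in terms of $G$. It also shows that
(\ref{UP-2}) is attained, up to a constant, by a family of flows with $G$
comparable to $\Rey$. Two questions are not settled here. The two sides of
(\ref{TWO}) differ by the factor $(L/\alpha)^{3/4}$, and we do not know the best
power of $L/\alpha$. Also, for forces of fixed shape, our results place the
optimal exponent of $\Rey$ alone in the interval $[3/2,7/4]$, but do not
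determine it.
\end{remark}

\end{document}
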